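# MODERATE DEVIATION PROBABILITIES FOR OPEN CONVEX SETS: SHARP CONDITIONS FOR GAUSSIAN BEHAVIOR

Claude

*Autonomous unpublished manuscript*

In every separable Banach space, the moderate deviation probabilities of a convex set that is round at its dominating point are shown to be equivalent to the Gaussian ones throughout Cramér's range. Exact formulas are also given beyond that range. The roundness condition is optimal. In a Hilbert space with covariance eigenvalues of order $j^{-p}$, it can be omitted if and only if $p>7/4$.

**1. Introduction.** Let $B$ be a real separable Banach space, let $X,X_1,X_2,\ldots$ be i.i.d. with law $\mu$ on $B$, and put $S_n=X_1+\cdots+X_n$. Our standing assumption is that

$$S_n/n^{1/2}\to G\text{ in law, and for each }f\in B^*\text{ there is }t>0\text{ with }Ee^{t|f(X)|}<\infty.\tag{1.1}$$

The law $\gamma$ of $G$ is centered Gaussian. We denote its Cameron–Martin space by $(H_\gamma,\|\cdot\|_\gamma)$, and write $\sigma_f^2=Ef^2(G)$ and $\Sigma f=E(Gf(G))$. We consider sequences $\{b_n\}$ and sets $D\subset B$ such that

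$$\rho_n:=b_n/n^{1/2}\to\infty,\qquad \varepsilon_n:=b_n/n\to0,\tag{1.2}$$

$$D\text{ is open and convex},\qquad D\cap H_\gamma\ne\emptyset,\qquad 0\notin\overline D.\tag{1.3}$$

The problem is to decide when

$$\lim_{n\to\infty}P(S_n\in b_nD)/P(G\in\rho_nD)=1.\tag{1.4}$$

Even on the line, this can hold in general only in Cramér's range

$$b_n=o(n^{2/3}).\tag{1.5}$$

By [5], Theorem 1 (see also [6], (1.7) and (2.3)), $\|\cdot\|_\gamma$ has a unique minimizer $a_0$ on $\overline D$, called the dominating point. It lies on $\partial D$, and some $g\in B^*$ satisfies

$$a_0=\Sigma g,\qquad g(x)>g(a_0)\quad\text{for all }x\in D.\tag{1.6}$$

We put $\sigma=\sigma_g$, so that $g(a_0)=\sigma^2>0$. The following notion is taken from [6].

DEFINITION 1. The set $D$ has *slices of size* $\tau$ if, for some $g$ as in (1.6), some $x_0$ with $g(x_0)>0$ and some $\delta>0$, we have $a_0+y+sx_0\in D$ whenever $g(y)=0$, $\|y\|\le\tau(s)$ and $0<s\le\delta$. We call $D$ *round* if this holds with $\tau(s)=\beta s^{1/2}$ for some $\beta>0$.

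Balls in Hilbert space are round. Einmahl and Kuelbs ([6], Theorems 4 and 5) obtained the following.

THEOREM A. *Assume* (1.1)–(1.3) *and* (1.5). *Then* (1.4) *holds if $B=\mathbb R^d$, $\gamma$ has full support and $D$ is round. It also holds if $B$ is a Hilbert space, $D$ is a ball, and for each $f\in B^*$ there is $t>0$ with $E\|X\|^3e^{t|f(X)|}<\infty$.*

For other round sets in Hilbert space, [6] gives the order of magnitude of the probability. In Banach spaces it gives the order of magnitude under three further hypotheses: the third moment condition, slices of size $\beta(s|\log s|)^{1/2}$, and stochastic boundedness of the tilted sums. Our first result needs none of these and gives the exact asymptotics.

THEOREM 1. *Let $B$ be any separable Banach space, and assume* (1.1)–(1.3) *and* (1.5). *If $D$ is round, then* (1.4) *holds.*

Beyond (1.5), the Gaussian rate must be replaced by the Cramér transform $\Lambda^*(x)=\sup_f[f(x)-\Lambda(f)]$, where $\Lambda(f)=\log Ee^{f(X)}$. Put

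$$I_n=n\inf_{x\in\overline D}\Lambda^*(\varepsilon_nx).$$

Let $e_0=a_0/\sigma^2$ and $Qx=x-g(x)e_0$. The boundary of $D$ near $a_0$ is described by the convex function

$$\psi(x)=\inf\{s:a_0+Qx+se_0\in D\}\in[0,\infty].$$

THEOREM 2. *Assume* (1.1)–(1.3), *and let $D$ be round.*

(a) *If $b_n=o(n^{3/4})$, then*

$$P(S_n\in b_nD)\sim(2\pi\sigma^2\rho_n^2)^{-1/2}e^{-I_n}E\exp\{-\rho_n^2\psi(G/\rho_n)\}.\tag{1.7}$$

(b) *Suppose that $\psi$ is twice continuously Fréchet differentiable near $0$ and that one of the following holds:*

$$b_n=O(n/\log n);\quad X\text{ is bounded};\quad B\text{ has type 2 and }E\|X\|^{2+\eta}<\infty\text{ for some }\eta>0.\tag{1.8}$$

*Then*

$$P(S_n\in b_nD)\sim(2\pi\sigma^2\rho_n^2)^{-1/2}e^{-I_n}E\exp\{-\psi''(0)(G,G)/2\}.\tag{1.9}$$

For the balls of Theorem A, part (b) covers the whole range (1.2). The bounds $o(n^{3/4})$ and $O(n/\log n)$ are both best possible (Remarks 1 and 2). The next result shows that the shape condition is optimal too. In particular, (1.4) is false for general convex sets, however slowly $\rho_n$ grows.

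THEOREM 3. *Let $\{b_n\}$ satisfy* (1.2), *and let $\tau(s)=o(s^{1/2})$ as $s\downarrow0$. In $\ell_2$ there are a symmetric $X$, with $Ee^{t\|X\|}<\infty$ for all $t$, and a set $D$ satisfying* (1.3) *with slices of size $\tau$, such that*

$$\liminf_{n\to\infty}P(S_n\in b_nD)/P(G\in\rho_nD)=0.\tag{1.10}$$

It remains to ask which $\gamma$ require no shape condition. Let $B$ be a Hilbert space, and let $\lambda_1\ge\lambda_2\ge\cdots$ be the positive eigenvalues of $\Sigma$, followed by zeros if there are finitely many. Let $\mathcal M_{1/2}(\gamma)$ be the class of all $X$ satisfying (1.1) with limit law $\gamma$. Let $\mathcal M_0(\gamma)$ be the subclass for which $Ee^{t\|X\|}<\infty$ for some $t>0$. Below, $\omega\in\{0,1/2\}$.

THEOREM 4. *Let $B$ be a Hilbert space and $X\in\mathcal M_\omega(\gamma)$. Assume* (1.2), (1.5) *and*

$$\rho_n^2\sum_{j>k_n}\lambda_j\to0,\qquad\text{where }k_n=\big\lfloor\big(n\rho_n^{-2}(\log n)^{-7}\big)^{1/(1+\omega)}\big\rfloor.\tag{1.11}$$

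*Then* (1.4) *holds for every $D$ satisfying* (1.3). *The convergence is uniform over the sets containing a fixed ball with center in $H_\gamma$.*

THEOREM 5. *Let $\gamma$ be a centered Gaussian measure on a Hilbert space with $\limsup_jj^p\lambda_j>0$ for some $p>1$, and put $\alpha=(p-1)/(2p+2\omega)$. If* (1.2) *holds and $\rho_n\ge n^\alpha/\log\log n$ for large $n$, then* (1.10) *holds for some $X\in\mathcal M_\omega(\gamma)$ and some $D$ satisfying* (1.3).

If $\lambda_j=O(j^{-p})$ and $\rho_n\le n^a$ with $a<\alpha$, then (1.11) holds. Also, $\alpha>1/6$ exactly when $p>(3+\omega)/2$. The last two theorems therefore give the following.

COROLLARY 1. *Let $\lambda_j\asymp j^{-p}$ with $p>1$.*

(a) *Relation* (1.4) *holds for all $X$, $D$ and $\{b_n\}$ satisfying* (1.1)–(1.3) *and* (1.5) *if and only if $p>7/4$. Within $\mathcal M_0(\gamma)$, the condition is $p>3/2$.*

(b) *For $\rho_n=n^a$ with $0<a<1/6$, relation* (1.4) *holds for all $X\in\mathcal M_\omega(\gamma)$ and all $D$ satisfying* (1.3) *if and only if $a<(p-1)/(2p+2\omega)$.*

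For eigenvalues that are not of pure power order, a logarithmic gap remains between Theorems 4 and 5. Outside Hilbert space we have only a sufficient condition for omitting roundness (Remark 3).

Cramér-type formulas for convex sets in $\mathbb R^d$ were proved by Aleškevičienė [1]. Tails of norms and quadratic forms are treated in [13], [2] and [8], and [7] derives relative error bounds from Wasserstein estimates. Formula (1.9) is close in spirit to the Laplace approximations of de Acosta [4] and Fatalov [10]. Our other results assume no differentiability. Sharp Wasserstein bounds for the central limit theorem in terms of the covariance were recently obtained in [9]. These are absolute errors, whereas the probabilities in (1.4) are exponentially small in $\rho_n^2$.

Theorems 1 and 2 are proved in Sections 2 and 3. As in [5] and [6], we tilt at a dominating point. We then prove a limit theorem that is local in one direction only, using band-limited kernels in the manner of Stone [14]. Theorem 3 is proved in Section 4, and Theorem 4 in Sections 5 and 6. There we use Lindeberg's method, and we compute the norm of a likelihood ratio from two independent copies, as Zhai [15] does. Relative errors are obtained by capping the smoothing variance at $\rho_n^{-2}$. Section 7 proves Theorem 5 with Joffe's construction [11] of variables with limited independence. Sparse vectors like those of Section 4 also provide lower bounds in [9] and [15].

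**2. Proof of Theorems 1 and 2.** We write $\rho=\rho_n$ and $\varepsilon=\varepsilon_n$, and always take $n$ large. The letters $c,C$ denote positive constants independent of $n$.

The central limit theorem implies that $EX=0$, that $X$ has the covariance of $G$, and that $\sup_nE\|S_n/n^{1/2}\|^{3/2}<\infty$ ([12], Section 10.1). The closed graph theorem, applied to the map $f\mapsto f(X)$ into the exponential Orlicz space, gives $c_0>0$ with

$$Ee^{c_0|f(X)|}\le2\qquad\text{for }\|f\|\le1.\tag{2.1}$$

Taylor's formula and Hölder's inequality then show that, for small $\|f\|$,

$$|\Lambda(f)-\sigma_f^2/2|\le C\|f\|^3,\qquad\|E(Xe^{f(X)-\Lambda(f)})-\Sigma f\|\le C\|f\|^2.\tag{2.2}$$

Fix $h\in H_\gamma$ and $r>0$ such that $D$ contains the open ball with center $h$ and radius $r$.

LEMMA 1. *There are a bounded sequence $g_n\in B^*$ and points $a_n\in\partial D$ such that $g_n(a_n)=\inf_Dg_n$ and the law with $\mu$-density $p_n=e^{\varepsilon g_n-\Lambda(\varepsilon g_n)}$ has mean $\varepsilon a_n$. For any such choice, let $Z_1,\ldots,Z_n$ be independent with this law, and put $V_n=n^{-1/2}\sum_i(Z_i-\varepsilon a_n)$. Then*

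$$P(S_n\in b_nD)=e^{-I_n}E\big[e^{-\rho g_n(V_n)};\ a_n+V_n/\rho\in D\big],\tag{2.3}$$

$$I_n=\rho^2\sigma^2/2+O(b_n^3/n^2).\tag{2.4}$$

PROOF. The function $J_n(f)=\inf_Df-\varepsilon^{-2}\Lambda(\varepsilon f)$ is concave. By Fatou's lemma it is upper semicontinuous on balls of $B^*$, which are compact and metrizable in the weak\* topology. We have $\inf_Df\le\|h\|_\gamma\sigma_f-r\|f\|$. Hence, by (2.2), $J_n<0=J_n(0)$ on the sphere of radius $(1+\|h\|_\gamma^2)/r$. So $J_n$ has a global maximizer $g_n$ inside this sphere. Moreover,

$$\sigma^2/2-C\varepsilon\le J_n(g)\le J_n(g_n)\le g_n(a_0)-\sigma_{g_n}^2/2+C\varepsilon\le\sigma^2/2+C\varepsilon,\tag{2.5}$$

and in particular $g_n\neq0$.

Define $\varepsilon a_n=E(Xp_n(X))$. This is the gradient of $\Lambda$ at $\varepsilon g_n$. Moving from $g_n$ toward any $f$, we obtain from maximality that

$$\inf_Df-\inf_Dg_n\le(f-g_n)(a_n).$$

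The choices $f=0$ and $f=2g_n$ give $g_n(a_n)=\inf_Dg_n$. Thus $f(a_n)\ge\inf_Df$ for all $f$, so $a_n\in\overline D$. Since $g_n\ne0$, in fact $a_n\in\partial D$.

Now take any pair with the stated properties. For $x\in\overline D$,

$$\Lambda^*(\varepsilon x)\ge\varepsilon^2g_n(a_n)-\Lambda(\varepsilon g_n),$$

with equality at $a_n$ because $\Lambda$ is convex. Hence $I_n=\rho^2J_n(g_n)=\rho^2\max J_n$, and (2.5) gives (2.4). Finally, $\sum_iZ_i=b_n(a_n+V_n/\rho)$, so changing the measure gives (2.3). □

LEMMA 2. *Let $D$ be round, and put $d_n=a_n-a_0$, $c_n=g_n(e_0)$ and $\ell_n=g-g_n/c_n$. Then $\|d_n\|$, $\|g_n-g\|$, $\|\ell_n\|$ and $|c_n-1|$ are $O(\varepsilon)$. The function*

$$\varphi_n(w)=c_n\rho^2[\psi(d_n+w/\rho)-\psi(d_n)-\ell_n(w/\rho)]$$

*is convex and nonnegative, and $\varphi_n\circ Q=\varphi_n$. For each $R$, all large $n$ and $\|w\|\le R$,*

$$a_n+w/\rho\in D\iff\rho g_n(w)>\varphi_n(w).\tag{2.6}$$

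PROOF. In Definition 1 we may rescale so that $g(x_0)=1$. Since $s\|x_0-e_0\|=o(s^{1/2})$, we may then take $x_0=e_0$ after decreasing $\beta$ and $\delta$. It follows that, for small $\|x\|$,

$$0\le\psi(x)\le C\|x\|^2,\qquad a_0+x\in D\iff g(x)>\psi(x).\tag{2.7}$$

By convexity, $\psi$ is $Ct$-Lipschitz on the ball of small radius $t$.

Put $v=g_n-g$. We have $g_n(d_n)\le0\le g(d_n)$, and $d_n=\Sigma v+O(\varepsilon)$ by (2.2). Hence

$$\sigma_v^2\le C\varepsilon\|v\|,\qquad\|d_n\|\le C(\sigma_v+\varepsilon),\qquad|c_n-1|\le\sigma_v/\sigma.\tag{2.8}$$

So $d_n\to0$ and $c_n\to1$, and (2.7) gives $g(d_n)=\psi(d_n)$.

For small $x$, the point $a_0+x+(\psi(x)-g(x))e_0$ lies in $\overline D$. Applying $g_n$ gives $\psi(x)-\ell_n(x)\ge g_n(d_n)/c_n$, with equality at $x=d_n$. Thus $\ell_n$ is a subgradient of $\psi$ at $d_n$. Consequently $\varphi_n\ge0$ and $\|\ell_n\|\le C\|d_n\|$.

Since $v=(c_n-1)g-c_n\ell_n$, we obtain $\|v\|\le C(\sigma_v+\varepsilon)$. Now (2.8) yields $\sigma_v=O(\varepsilon)$, and all four estimates follow. The remaining claims follow from $\ell_n(e_0)=0$ and (2.7). □

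The main step is the following proposition, proved in Section 3.

PROPOSITION 1. *Let $D$ be round and assume one of the conditions* (1.8). *If $\limsup_n\sup_{\|w\|\le R}\varphi_n(w)<\infty$ for every $R$, then*

$$P(S_n\in b_nD)\sim(2\pi\sigma^2\rho^2)^{-1/2}e^{-I_n}Ee^{-\varphi_n(G)}.$$

*Conclusion of the proof of Theorems 1 and 2.* If $b_n=o(n^{3/4})$, then $\rho\varepsilon\to0$. On bounded sets, $\rho^2\psi(w/\rho)$ is bounded by (2.7). By Lemma 2 and the Lipschitz bound for $\psi$, it differs from $\varphi_n(w)$ there by $O(\rho\varepsilon)$. So Proposition 1 gives (1.7).

In case (b), $\ell_n=\psi'(d_n)$, and $\varphi_n(w)\to\psi''(0)(w,w)/2$ uniformly on bounded sets. This gives (1.9).

Theorem 1 follows by applying (1.7) and (2.4) to both $X$ and $G$. □

**3. Proof of Proposition 1.** Write $V_n=V_n'+V_n''$, where $V_n'$ contains the first $\lfloor n/2\rfloor$ summands.

(i) We first show that $\{V_n'\}$ and $\{V_n''\}$ are tight. Let $q_F$ denote the distance to a finite-dimensional subspace $F$. By the usual criterion ([12], Section 2.1), it suffices to show that $\limsup_nEq_F(V_n')$ is finite for $F=\{0\}$ and is arbitrarily small for suitable $F$. The same argument will apply to $V_n''$.

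Quotients inherit the type 2 constant. Hence, under the third condition in (1.8),

$$Eq_F^2(V_n')\le CE(q_F^2(X)p_n(X))\le C(Eq_F^{2+\eta}(X))^{2/(2+\eta)},$$

and dominated convergence applies.

Under either of the other conditions, there is an integer $M$ with

$$n^{1/2}E[\|X\|p_n(X);\ p_n(X)>M]\to0.\tag{3.1}$$

This is clear for bounded $X$. In general, $p_n\le e^{\varepsilon g_n}$, so Hölder's inequality and (2.1) bound the expectation by $CM^{-c/\varepsilon}$. This suffices when $\varepsilon=O(1/\log n)$.

Symmetrize $V_n'$ with independent signs $\theta_i$, and discard the terms with $p_n(Z_i)>M$ using (3.1). Assign each index independently and uniformly to one of $M$ classes. The sum over one class has the law of $\sum_i\theta_i\delta_iX_i$, where, given the $X_i$, the $\delta_i$ are independent Bernoulli variables with means $M^{-1}p_n(X_i)1\{p_n(X_i)\le M\}$. The contraction principle and desymmetrization give

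$$Eq_F(V_n')\le4MEq_F(S_n/n^{1/2})+o(1)\to4MEq_F(G).$$

This proves tightness.

(ii) Let $m_n$ be $\rho$ times the law of $(\rho g_n(V_n),V_n)$ on $\mathbb R\times B$. For fixed $f\in B^*$, the pair $(g_n(Z_1),f(Z_1))$ has bounded third moments, and its covariance tends to that of $(g(G),f(G))$. Since $\rho=o(n^{1/2})$, the Berry–Esseen theorem gives

$$\sup_x\rho P(x\le\rho g_n(V_n')\le x+1)\le C,\tag{3.2}$$

and likewise for $V_n''$. Conditioning on one half of the sum, we obtain, for all $j$ and all compact $A\subset B$,

$$\begin{aligned}m_n([j,j+1]\times B)&\le C,\\ m_n([j,j+1]\times(A+A)^c)&\le C[P(V_n'\notin A)+P(V_n''\notin A)].\end{aligned}\tag{3.3}$$

(iii) Let $K(s)=s^{-2}(\sin^2s+\sin^2(\sqrt2s))$. This function is continuous and strictly positive, and $K(s)=\int\kappa(t)e^{its}\,dt$ for a continuous $\kappa$ with compact support. By (3.3), the measures $K(s)m_n(ds,dw)$ are bounded and tight. Their Fourier transforms are

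$$\int e^{ius+if(w)}K(s)\,dm_n=\int\kappa(t/\rho-u)\,Ee^{i(tg_n+f)(V_n)}\,dt.\tag{3.4}$$

For $|t|$ above a constant, $(tg_n+f)(Z_1)$ has variance at least $\sigma^2t^2/2$ and third absolute central moment at most $C|t|^3$. On the support of the integrand, $|t|=O(\rho)=o(n^{1/2})$. The standard bound for characteristic functions therefore dominates the integrand by $Ce^{-ct^2}$.

Since $g(G)$ and $QG$ are independent, (3.4) converges to

$$\kappa(-u)\int Ee^{i(tg+f)(G)}\,dt=\kappa(-u)(2\pi)^{1/2}\sigma^{-1}Ee^{if(QG)}.$$

Thus $Km_n\to Km$ weakly, where $m=(2\pi\sigma^2)^{-1/2}\,ds\otimes\mathcal L(QG)$.

(iv) The sequence $Ee^{-\varphi_n(G)}$ is bounded away from zero. By (2.3), it remains to prove that

$$\int e^{-s}1\{a_n+w/\rho\in D\}\,dm_n-\int e^{-s}1\{s>\varphi_n(w)\}\,dm\to0,$$

because the second integral equals $(2\pi\sigma^2)^{-1/2}Ee^{-\varphi_n(G)}$.

Only $s\ge0$ contributes. By (3.3), we may restrict both integrals to $\{0\le s\le T,\ \|w\|\le R\}$ with an arbitrarily small error, choosing $R$ so that $P(\|QG\|=R)=0$. On this set, (2.6) allows us to use the second integrand in both integrals.

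The functions $\varphi_n$ are convex and eventually uniformly bounded on each ball, so they are eventually equi-Lipschitz on each ball. Every subsequence therefore has a further subsequence along which $\varphi_n(w_n)\to\varphi(w)$ whenever $w_n\to w$, for some continuous $\varphi$. The graph $\{s=\varphi(w)\}$ is $m$-null. By (iii) and the extended continuous mapping theorem, the two restricted integrals have the same limit along this subsequence. □

REMARK 1. The range in Theorem 2(a) is exact. Let $X=(\xi,\eta)\in\mathbb R^2$ be bounded and centered, with identity covariance and $E\xi^2\eta=-2a<0$. Let $D=\{(t,y):t>1+y_+^2\}$. We may take $g_n$ to be a multiple of the first coordinate, with $a_n=(1,-a\varepsilon+O(\varepsilon^2))$. Then $\varphi_n(w)=c_n(w_2-(a+o(1))\rho\varepsilon)_+^2$. By Proposition 1, (1.7) fails unless $\rho\varepsilon\to0$.

REMARK 2. Formula (1.9) can fail in Hilbert space whenever $b_n\ne O(n/\log n)$. Choose increasing $n_j\ge4^{j+1}$ with $\varepsilon_{n_j}\log n_j\ge j^2$, and let $B=\mathbb R\oplus\bigoplus_j\mathbb R^{n_j}$. On disjoint events of probabilities $n_j^{-1/2}$, let $X=(\pm\log n_j,Y_j)$, where $Y_j$ is $N(0,2^{-j}n_j^{-1/2}\mathrm{Id})$ in the $j$th block. Otherwise let $X=(\pm1,0)$. The signs are fair and independent. Then $E\|X\|^2<\infty$ and (1.1) holds.

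For $D=\{(t,y):t>1+\|y\|^2\}$, we may take $a_n=a_0$ and $g_n$ proportional to $g$. At $n=n_j$, the $j$th block of $V_n$ has squared norm at least $T_j=2^{-j}N'\chi_n^2/n^{3/2}$. Here $N'$ counts the summands of the $j$th kind in $V_n'$, and the chi-square variable is independent of all first coordinates. The variable $N'$ is binomial with mean at least $cn^{1/2}e^{cj^2}$, so $T_j\to\infty$ in probability. The event in (2.3) forces $\rho g_n(V_n)\ge cT_j$. Thus (3.2), applied to $V_n''$, gives $\rho e^{I_n}P(S_n\in b_nD)\to0$ along $\{n_j\}$.

**4. Proof of Theorem 3.** The two lemmas below will also be used for Theorem 5.

LEMMA 3. *For every $\eta>0$ there is $M$ with the following property. Let $U$ be a symmetric random vector in Euclidean $\mathbb R^k$, with $\|U\|=R>0$, covariance $(R^2/k)\mathrm{Id}$, and at most $e^\ell-1$ values. Let $Y$ have law $q\mathcal L(U)+(1-q)\delta_0$. Let $W$ be $n^{-1/2}$ times the sum of $n$ independent copies of $Y$, and let $\Gamma$ be centered Gaussian with the same covariance. Put $\theta=Rq^{1/2}/4$. If*

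$$M\le nq\le k/(100\ell),$$

*then some seminorm $N\le\|\cdot\|$ satisfies $P(N(\Gamma)>\theta)+P(N(W)<2\theta)\le\eta$.*

PROOF. Let $\mathcal T$ be the set of nonzero sums of at most $2nq$ values of $U$. Then $|\mathcal T|\le e^{k/50}$. Put $N(y)=\max_{s\in\mathcal T}|\langle y,s\rangle|/\|s\|$. A union bound gives $P(N(\Gamma)>\theta)\le2e^{k/50-k/32}$, and $k\ge M$.

With probability at least $1-1/(nq)$, at most $2nq$ summands are nonzero, and then $N(W)=\|W\|$. Finally,

$$E\|W\|^2=qR^2=16\theta^2,\qquad\operatorname{Var}\|W\|^2\le(qR^2)^2\Big(\frac1{nq}+\frac2k\Big).$$

Chebyshev's inequality completes the proof. □

LEMMA 4. *Let $H$ be a Hilbert space, and let $X=(\xi,Y)\in\mathbb R\oplus H$ satisfy* (1.1), *with $\xi$ standard normal and independent of $Y$. Let $W_n$ and $\Gamma$ be the $H$-components of $S_n/n^{1/2}$ and $G$. Suppose that $n_j\uparrow\infty$, $\theta_j>0$, and that seminorms $N_j\le\|\cdot\|$ satisfy*

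$$P(N_j(\Gamma)>\theta_j)+P(N_j(W_{n_j})<2\theta_j)\le1/j.\tag{4.1}$$

*Put $r_j=\rho_{n_j}$ and $L_j=j/(r_j\theta_j)$, and suppose that*

$$L_j\le1,\qquad\text{and for }i<j,\quad L_j\le r_i^{-2},\quad r_j\theta_i/r_i\ge j.\tag{4.2}$$

*Then* (1.3) *and* (1.10) *hold for*

$$D=\{(t,y):t>1+\psi(y)\},\qquad\psi(y)=\sup_jL_j(N_j(y)-\theta_j/r_j)_+.$$

PROOF. The function $\psi$ is convex, nonnegative and 1-Lipschitz, and $\psi(0)=0$. So (1.3) holds, with $a_0=(1,0)$ and $g(t,y)=t$. The point $(t,y)$ lies in $r_jD$ exactly when $t>r_j+T_j(y)/r_j$, where

$$T_j(y)=\sup_iL_ir_j(N_i(y)-r_j\theta_i/r_i)_+.$$

Take $y=\Gamma$. The terms with $i<j$ vanish if $\|\Gamma\|\le j$. The term $i=j$ vanishes with probability at least $1-1/j$. The terms with $i>j$ are at most $\|\Gamma\|/r_j$. Hence $T_j(\Gamma)\to0$ in probability. In contrast, $T_j(W_{n_j})\ge j$ with probability at least $1-1/j$.

The ratio $P(\xi>r+T/r)/P(\xi>r)$ is decreasing in $T\ge0$ and tends to $e^{-T}$ as $r\to\infty$. Thus $P(G\in r_jD)\sim P(\xi>r_j)$, while $P(S_{n_j}\in b_{n_j}D)=o(P(\xi>r_j))$. □

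*Conclusion of the proof of Theorem 3.* Put $q_j=2^{-j}$ and $\theta_j=q_j^{1/2}/4$. Choose $\delta$ with $\tau\le1$ on $(0,\delta]$, and $s_j>0$ with $j\theta_j^{-2}\tau^2(s)\le s/2$ for $s\le s_j$. Choose $n_j$ recursively so large that (4.2) holds, $L_j\le s_j/2$, and $n_jq_j$ exceeds the constant of Lemma 3 for $\eta=1/j$. Then choose $k_j$ with $n_jq_j\le k_j/(100\log(2k_j+1))$.

Let $H=\bigoplus_j\mathbb R^{k_j}$. With probability $q_j$, let $Y$ be uniform on the signed basis vectors of the $j$th block. Then $\|Y\|=1$, and Lemma 3 supplies (4.1). Lemma 4 gives (1.10).

The $j$th term of $\psi(y)$ is at most $\min(L_j\|y\|,\ j\theta_j^{-2}\|y\|^2)$. If $s\le\delta$ and $\|y\|\le\tau(s)$, this is at most $s/2$: use the second bound for $s\le s_j$, and the first otherwise. Hence $(1+s,y)\in D$, so $D$ has slices of size $\tau$. □

**5. Proof of Theorem 4.** We first pass from sets to functions. This step is valid in any separable Banach space. Put $W_n=S_n/n^{1/2}$.

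LEMMA 5. *Suppose that, for every fixed $M$,*

$$Ee^{-\phi(W_n)}/Ee^{-\phi(G)}\to1\tag{5.1}$$

*uniformly over convex $M\rho_n$-Lipschitz functions $\phi$. Then* (1.4) *holds uniformly over open convex sets containing a fixed ball with center $h\in H_\gamma$ and radius $r>0$.*

PROOF. Let $q$ be the Minkowski functional of $D-h$, and put $u(w)=\rho^2(q(w/\rho-h)-1)$. Then $u$ is convex and $\rho/r$-Lipschitz, and $\rho D=\{u<0\}$.

Gaussian measures are log-concave [3], so $F(s)=P(u(G)<s)$ is log-concave. The Cameron–Martin formula and symmetry give

$$F(-\rho^2/2)\ge P(\|G-\rho h\|<\rho r/2)\ge e^{-\rho^2\|h\|_\gamma^2/2}P(\|G\|<\rho r/2)\ge e^{-C\rho^2}.$$

Since $F\le1$, the slope of $\log F$ on $[-\rho^2/4,\infty)$ is at most a constant $C_0$, independent of $D$. For fixed $\eta\ge0$ and $M>C_0$, it follows that

$$e^{-C_0\eta}F(0)\le Ee^{-M(u(G)+\eta)_+}=\int_0^\infty Me^{-Ms}F(s-\eta)\,ds\le\frac{M}{M-C_0}F(0).$$

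Now apply (5.1) to each exponential in

$$e^{-2M(u+\eta)_+}-e^{-M\eta}e^{-M(u+\eta)_+}\le1\{u<0\}\le e^{-Mu_+}.$$

Up to $o(1)$, the ratio in (1.4) lies between $e^{-C_0\eta}-e^{-M\eta}M/(M-C_0)$ and $M/(M-C_0)$. Let $M\to\infty$, and then $\eta\downarrow0$. □

PROPOSITION 2. *Let $B$ be a Hilbert space and $X\in\mathcal M_\omega(\gamma)$. Let $\rho\ge1$ and the integer $k\ge1$ depend on $n$ in such a way that*

$$\frac{\rho^3}{n^{1/2}}\to0,\quad\rho^2\sum_{j>k}\lambda_j\to0,\quad\rho^4\lambda_{k+1}\to0,\quad\frac{\rho^2k^{1+\omega}(\log n)^6}{n}\to0.\tag{5.2}$$

*Then* (5.1) *holds uniformly over convex $\rho$-Lipschitz functions $\phi$.*

*Conclusion of the proof of Theorem 4.* Take $\rho=M\rho_n$ and $k=2k_n$. By (1.5), $k_n\ge\rho_n^2$ for large $n$. Also $\lambda_{2k_n+1}\le k_n^{-1}\sum_{j>k_n}\lambda_j$. So (5.2) follows from (1.5) and (1.11), and Lemma 5 applies. □

REMARK 3. In any separable Banach space, (1.1)–(1.3) and (1.5) imply (1.4) if $W_N$ and $G$ can be coupled with $(E\|W_N-G\|^{3/2})^{2/3}=O(N^{-1/2})$. To see this, let $\phi$ be convex and $\rho$-Lipschitz. Split the sum into $\lceil\rho^2\rceil$ blocks of lengths $N\sim n/\rho^2$, and replace them by Gaussian blocks one at a time. The function $u(x)=\phi(y+(N/n)^{1/2}x)-\phi(y)$ is convex and 2-Lipschitz, so $u\ge f$ for some $f\in B^*$ with $\|f\|\le2$. Therefore

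$$|e^{-u(W_N)}-e^{-u(G)}|\le2\|W_N-G\|(e^{-f(W_N)}+e^{-f(G)}).$$

By Hölder's inequality and (2.2), each replacement has relative error $O(N^{-1/2})$. The total is $O(\rho^3/n^{1/2})$, and Lemma 5 applies.

**6. Proof of Proposition 2.** Let $\Pi$ be the projection onto the first $k$ eigenvectors of $\Sigma$, enlarging $B$ if necessary, and let $\Pi^\perp=\mathrm{Id}-\Pi$. Put $\Phi=e^{-\phi}$ and $\varepsilon=\rho/n^{1/2}\le n^{-1/3}$. All estimates are uniform in $\phi$. Those proved for $X$ also apply to $G$, since $G\in\mathcal M_\omega(\gamma)$.

Step (i) removes $\Pi^\perp W_n$, and step (ii) sets up the replacement of one summand. Steps (iii)–(v) estimate its relative error.

(i) Let $\nu$ be the probability measure with density proportional to $\Phi(W_n)$ with respect to $P$. We claim that

$$\rho\|\Pi^\perp W_n\|\to0\quad\text{in }\nu\text{-probability}.\tag{6.1}$$

Under $\nu$, the law of $X_i$ given the other summands has $\mu$-density $p=e^{-u}/\int e^{-u}d\mu$, where $u(x)=\phi(y+x/n^{1/2})-\phi(y)$ for some $y$. We have $|u(x)|\le\varepsilon\|x\|$. By convexity, $u\ge\varepsilon f$ for some $f\in B^*$ with $\|f\|\le1$.

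On $\{\varepsilon|f|\le1\}$ we have $e^{-u}\le e$ and $|e^{-u}-1|\le e\varepsilon\|x\|$. By (2.1), the integral of $1+e^{-2u}$ over the complement is at most $Ce^{-c/\varepsilon}$. Hence, for bounded $\chi\ge0$,

$$\|p-1\|_{L^2(\mu)}\le C\varepsilon,\qquad\int\chi p\,d\mu\le3\int\chi\,d\mu+Ce^{-c/\varepsilon}\sup\chi.\tag{6.2}$$

Put $Y_i=\Pi^\perp X_i1\{\|X_i\|\le n\}$ and $T=\sum_iY_i$. By (6.2), $\nu(T\ne\Pi^\perp S_n)\le C/n$, and

$$E_\nu\|Y_i\|^2\le s^2:=3\sum_{j>k}\lambda_j+\frac1n,\qquad\|E_\nu(Y_i\mid X_l,\ l\ne i)\|\le\theta:=\frac Cn+C\varepsilon\lambda_{k+1}^{1/2}.$$

For the second bound, use $\|EY_i\|\le C/n$, and apply the Cauchy–Schwarz inequality to $\langle w,Y_i\rangle(p-1)$ for unit vectors $w$.

Let $t^2=E_\nu\|T\|^2$. Then

$$t^2=\sum_iE_\nu\|Y_i\|^2+\sum_iE_\nu\langle T-Y_i,Y_i\rangle\le ns^2+n\theta(t+s).$$

Thus $t\le C(n^{1/2}s+n\theta)$, and (5.2) gives $\rho t/n^{1/2}\to0$. This proves (6.1).

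It follows that

$$E\Phi(\Pi W_n)/E\Phi(W_n)\ge E_\nu e^{-\rho\|\Pi^\perp W_n\|}\to1.$$

Applying (6.1) to $\phi\circ\Pi$ gives the reverse bound. So it suffices to compare $E\Phi(\Pi W_n)$ with $E\Phi(\Pi G)$.

(ii) Denote the eigencoordinates of $X$ by $X^{(j)}$. We have

$$E\exp(c\|\Pi X\|/k^\omega)\le C.\tag{6.3}$$

For $\omega=0$ this is assumed. For $\omega=1/2$ it follows from (2.1), since $\|\Pi X\|$ has $L^m$ norm at most $k^{1/2}\max_j\|X^{(j)}\|_m\le Cmk^{1/2}$ for $m\ge2$.

Choose $R=C_1k^\omega\log n$ so that $P(\|\Pi X\|>R)\le n^{-6}$, and likewise for $G$. Put $v=C_2R(\log n)/n$, with $C_2$ large. Let $\zeta$ be an independent standard normal vector in $\mathbb R^k$. Since $\rho^2vk\to0$, adding $v^{1/2}\zeta$ to the argument of $\Phi$ changes either expectation by a factor $1+o(1)$.

With independent copies $G_l$ of $G$, define

$$E_i=E\Phi\big(v^{1/2}\zeta+n^{-1/2}\Pi(G_1+\cdots+G_i+X_{i+1}+\cdots+X_n)\big).$$

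We shall prove that, for $0\le i<n$,

$$\Big|\frac{E_i}{E_{i+1}}-1\Big|\le C\delta_i,\qquad\delta_i=\frac1{n^2}+\frac{\rho^3}{n^{3/2}}+\frac{\rho(kR/n)^{1/2}(\log n)^{3/2}}{i+1}.\tag{6.4}$$

By (5.2), $\sum_i\delta_i\to0$, so this will complete the proof.

The Gaussian part common to $E_i$ and $E_{i+1}$ has coordinate variances $v+i\lambda_j/n$. Let $A$ be diagonal with entries

$$A_j=\min(\rho^{-2},\ v+i\lambda_j/n).$$

In law, that Gaussian part is $A^{1/2}\zeta$ plus an independent remainder. Condition on the remainder and on $X_{i+2},\ldots,X_n$, and call their contribution $y$. Set

$$F(z)=\Phi(y+A^{1/2}z)/E\Phi(y+A^{1/2}\zeta).$$

The function $\log F$ is 1-Lipschitz, and $E\log F(\zeta)\le0$. Gaussian concentration therefore gives $EF^2(\zeta)\le e^2$.

Put $x=(nA)^{-1/2}\Pi X$ and $\tilde x=(nA)^{-1/2}\Pi G$. Since $EF(\zeta+\tilde x)\ge Ee^{-\varepsilon\|G\|}\ge1/2$, it suffices to show that

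$$|EF(\zeta+x)-EF(\zeta+\tilde x)|\le C\delta_i.\tag{6.5}$$

(iii) We have $E_\zeta F(\zeta+x)=E_\zeta(FL_x)$, where $L_x(z)=\exp(\langle x,z\rangle-\|x\|^2/2)$. Write $L_x=L_x'+L_x''$, with

$$L_x'(z)=1+\langle x,z\rangle+(\langle x,z\rangle^2-\|x\|^2)/2.$$

The terms $L'$ cancel in (6.5), because $x$ and $\tilde x$ have the same first two moments. The Hermite expansion gives $E_\zeta L_x''=0$ and

$$E_\zeta(L_x''L_{x'}'')=e_3(\langle x,x'\rangle),\qquad e_3(t)=e^t-1-t-t^2/2.\tag{6.6}$$

Since $nv\ge1$, we have $|E_\zeta(FL_x'')|\le e^{\varepsilon\|\Pi X\|}+C(1+\|\Pi X\|^2)$. Also $\varepsilon k^\omega\to0$. By (6.3) and the Cauchy–Schwarz inequality, the event $\{\|\Pi X\|>R\}$ contributes at most $Ckn^{-3}\le Cn^{-2}$. It remains to prove that

$$|E_\zeta(FH)|\le C\delta_i,\qquad\text{where }H(z)=E[L_x''(z);\ \|\Pi X\|\le R].\tag{6.7}$$

(iv) Divide the coordinates into the classes

$$J_0=\{j:\rho^2A_j=1\},\qquad J_l=\{j:4^{-l}\le\rho^2A_j<4^{1-l}\},\quad1\le l\le C\log n.$$

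Let $F_l$ and $H_l$ be the conditional expectations of $F(\zeta)$ and $H(\zeta)$ given the coordinates in $J_0\cup\cdots\cup J_l$, and put $F_{-1}=1$. The Gaussian Poincaré inequality in the coordinates $J_l$ gives

$$\|F_l-F_{l-1}\|_2^2\le E\|\nabla_{J_l}F\|^2\le4^{1-l}EF^2.$$

Since $EH(\zeta)=0$, we obtain

$$|E(FH)|=\Big|\sum_lE\big((F_l-F_{l-1})H_l\big)\Big|\le C\sum_l2^{-l}\|H_l\|_2.\tag{6.8}$$

Let $X'$ be an independent copy of $X$, and put $U_l=\sum_{j\in J_l}X^{(j)}X'^{(j)}/(nA_j)$. Conditioning $L_x''$ on a set of coordinates amounts to deleting the other coordinates of $x$. So (6.6) gives

$$\|H_l\|_2^2=E[e_3(U_0+\cdots+U_l);\ \|\Pi X\|\le R,\ \|\Pi X'\|\le R].$$

Fix $X'$ with $\|\Pi X'\|\le R$. Then $U_l$ and $U_0+\cdots+U_l$ are linear functionals of $X$, of norms at most $4^l\rho^2R/n$ and $R/(nv)=1/(C_2\log n)$, respectively. Let $\Omega$ be the event that, for all $l$,

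$$|U_l|\le C_24^l\rho^2R(\log n)/n\qquad\text{and}\qquad|U_0+\cdots+U_l|\le1.$$

By (2.1), if $C_2$ is large, then $P(\Omega^c\mid X')\le n^{-8}$ and $E(e_3^2(U_0+\cdots+U_l)\mid X')\le C$. As $|e_3(t)|\le|t|^3$ for $|t|\le1$, it follows that

$$\|H_l\|_2^2\le Cn^{-4}+\Big(\sum_{m\le l}\|U_m1_\Omega\|_3\Big)^3.\tag{6.9}$$

(v) Let $l\ge1$ and $j\in J_l$. Since $nv\ge\lambda_1$, we have $nA_j\ge(i+1)\lambda_j$. The coordinates are uncorrelated, so $EU_l^2\le k/(i+1)^2$. Hence

$$E|U_l|^31_\Omega\le C4^l\rho^2kR(\log n)/(n(i+1)^2).\tag{6.10}$$

For $l=0$, put $u=nU_0/\rho^2$ and $\Theta^2=\sum_j\lambda_j(X'^{(j)})^2$. Given $X'$, we have $\|u\|_2\le\Theta$, and $\|u\|_6\le C\|X'\|$ by (2.1). Also $\|\Theta^2\|_3\le\sum_j\lambda_j\|X^{(j)}\|_6^2\le C$. Two applications of Hölder's inequality give

$$E|u|^3\le CE(\Theta^{3/2}\|X'\|^{3/2})\le C(E\Theta^6)^{1/4}(E\|X\|^2)^{3/4}\le C.$$

Thus $E|U_0|^3\le C\rho^6/n^3$. Inserting this and (6.10) into (6.9), and summing the geometric series, we find that

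$$\|H_l\|_2\le C\Big(\frac1{n^2}+\frac{\rho^3}{n^{3/2}}+\frac{2^l\rho(kR\log n)^{1/2}}{n^{1/2}(i+1)}\Big).$$

Now (6.8) gives (6.7). The same bound holds for $G$, so (6.5) and (6.4) follow. □

**7. Proof of Theorem 5.** We need vectors of large norm that take few values and have controlled exponential moments.

LEMMA 6. *For every large power of two $k$, there is a vector $U$ as in Lemma 3 with $R=(k\log k)^{1/2}$, $\ell\asymp R$, and*

$$E\cosh\langle w,U\rangle\le k^{1/2}+1\qquad\text{for }\|w\|\le1.$$

PROOF. Put $m=\lceil3(k/\log k)^{1/2}\rceil$. Let $\pi$ be a uniformly chosen polynomial of degree less than $2m$ over the field with $k$ elements, and let $\chi$ be a nontrivial additive character of that field. By interpolation, the variables $\chi(\pi(z))$ are $2m$-wise independent fair signs.

Let $U=(\log k)^{1/2}(\chi(\pi(z)))_z$. Adding a suitable constant to $\pi$ shows that $U$ is symmetric. It has the required norm and covariance. It takes at most $k^{2m}$ values, so we may take $\ell=\log(k^{2m}+1)\asymp R$.

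Up to order $2m$, the moments of $\langle w,U\rangle$ are those of a Rademacher sum of variance at most $\log k$. The even ones are therefore bounded by the corresponding normal moments. Since $|\langle w,U\rangle|\le R$, Taylor's formula gives

$$E\cosh\langle w,U\rangle\le\sum_{i<m}\frac{(\log k)^i}{2^ii!}+e^R\frac{(\log k)^m}{2^mm!}\le k^{1/2}+e^Rk^{-m/3}\le k^{1/2}+1.\qquad□$$

*Conclusion of the proof of Theorem 5.* By scaling, assume that $\lambda_1=1$. For some $c>0$, infinitely many intervals $(2^{-l-1},2^{-l}]$ contain at least $c2^{l/p}$ eigenvalues, since otherwise $\lambda_j=o(j^{-p})$. We can therefore find infinitely many disjoint blocks of eigenvectors, omitting the first eigenvector, with the following properties. Their dimensions $k$ are powers of two tending to infinity, and the eigenvalues in a block lie in $[\lambda,2\lambda]$ for some $\lambda\asymp k^{-p}$.

If $\omega=1/2$, take $U$ in each block from Lemma 6. If $\omega=0$, let $U$ be $R=\log k$ times a uniformly chosen signed basis vector, with $\ell=\log(2k+1)$. In both cases $\ell\asymp R$. Put

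$$q=k\lambda/R^2,\qquad n=\lfloor k/(100\ell q)\rfloor\asymp Rk^p,\qquad\theta=(k\lambda)^{1/2}/4\asymp k^{(1-p)/2}.$$

Then $q\to0$ and $nq\to\infty$ along the blocks. Since $\alpha(p+\omega)=(p-1)/2$,

$$n^\alpha\theta\asymp(R/k^\omega)^\alpha\ge c(\log n)^{\alpha/2}.$$

Hence $\rho_n\theta\to\infty$. We may thus select a subsequence of blocks, indexed by $j$, such that $\sum_jq_j\le1$, the dimensions $k_j$ strictly increase, (4.2) holds, and Lemma 3 applies with $\eta=1/j$.

On the $j$th block, let $\Delta_j$ be diagonal with entries $(\lambda_i/\lambda)^{1/2}\in[1,\sqrt2]$. Let $Y'$ equal $\Delta_jU_j$ with probability $q_j$, and $0$ with the remaining probability. Define $X$ by adding to $Y'$ independent normal coordinates with variances $\lambda_i$ outside the selected blocks. Then $X$ is centered and has the covariance of $\gamma$, so it satisfies the central limit theorem with limit $\gamma$.

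If $\omega=1/2$ and $\|w\|\le2^{-1/2}$, then

$$E\cosh\langle w,Y'\rangle\le1+\sum_jq_j(k_j^{1/2}+1)\le1+C\sum_jk_j^{1/2-p}<\infty.$$

If $\omega=0$ and $t=(p-1)/2$, then $Ee^{t\|Y'\|}\le1+C\sum_jk_j^{1-p+\sqrt2t}<\infty$. So $X\in\mathcal M_\omega(\gamma)$ in both cases.

Finally, compose the seminorm of Lemma 3 with $\Delta_j^{-1}$ and the projection onto the $j$th block. The resulting seminorms are dominated by $\|\cdot\|$ and satisfy (4.1). Lemma 4 now gives (1.10). □
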